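\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tcw}{\mathbf{tcw}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\adh}{\mathsf{adh}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\imb}{\mathsf{imb}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\jin}{\mathsf{in}}
\newcommand{\jout}{\mathsf{out}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CVC}{\textsc{Capacitated Vertex Cover}}
\newcommand{\CDS}{\textsc{Capacitated Dominating Set}}
\newcommand{\IMB}{\textsc{Imbalance}}
\newcommand{\LC}{\textsc{List Coloring}}
\newcommand{\PE}{\textsc{Precoloring Extension}}
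\newcommand{\CSP}{\textsc{Boolean CSP}}
\newcommand{\RJ}{\textsc{Reduced Join}}

\title{Tight Algorithmic Bounds for Tree-Cut Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ganian, Kim and Szeider proved that \CVC, \CDS\ and \IMB\ are fixed-parameter tractable when parameterized by the tree-cut width $k$ of an $n$-vertex graph. We determine the optimal running times of all three problems under the Exponential Time Hypothesis (ETH). The two capacitated problems can be solved in time $2^{O(k^2)}n$. \IMB, for which their bound is $2^{O(k^4\log k)}n^2$, can be solved in time $2^{O(k^2\log k)}n$. The algorithms are deterministic and do not need a decomposition as input. Unless the ETH fails, the exponents cannot be lowered to $o(k^2)$ and $o(k^2\log k)$, respectively, even on graphs of maximum degree four. We also obtain matching upper and lower bounds for \LC, \PE\ and \CSP, which are W[1]-hard for this parameter.
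\end{abstract}

\section{Introduction}

Wollan~\cite{Wollan} introduced \emph{tree-cut width} to describe the graphs that exclude a large wall as an immersion. A graph of small tree-cut width can be taken apart along small edge cuts. Its degrees may nevertheless be large, since a bag may have arbitrarily many pieces attached to it by one or two edges each.

The algorithmic study of the parameter was started by Ganian, Kim and Szeider~\cite{GKS}. Given an $n$-vertex graph with a tree-cut decomposition of width $k$, they solve \CVC\ in time $2^{O(k^2\log k)}n^2$, \IMB\ in time $2^{O(k^4\log k)}n^2$, and \CDS\ in time $2^{O(k^2)}n^2$.\footnote{We quote the last bound as stated. The integer program behind it is treated in~\cite{GKS} as having constant size, although it has variables for each of up to $\Theta(k^2)$ classes of children. We do not rely on that step.} If no decomposition is supplied, one is computed by the 2-approximation of Kim, Oum, Paul, Sau and Thilikos~\cite{KOPST}, at a further cost of $2^{O(k^2\log k)}n^2$. It is also shown in~\cite{GKS} that \LC, \PE\ and \CSP\ are W[1]-hard for tree-cut width.

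In this paper we give tight bounds for all six problems under the Exponential Time Hypothesis (ETH); see Table~\ref{tab}. Our main result concerns the tractable ones.

\begin{theorem}\label{thm:main}
There are deterministic algorithms which, given an $n$-vertex graph $G$ and no decomposition, solve
\begin{enumerate}
\item \CVC\ and \CDS\ in time $2^{O(k^2)}n$, and
\item \IMB\ in time $2^{O(k^2\log k)}n$,
\end{enumerate}
where $k$ is the tree-cut width of $G$. Unless the ETH fails, the first two problems cannot be solved in time $2^{o(k^2)}n^{O(1)}$, and the third cannot be solved in time $2^{o(k^2\log k)}n^{O(1)}$. The lower bounds hold even if $G$ has maximum degree four and $k$ is the width of a supplied decomposition.
\end{theorem}

\begin{theorem}\label{thm:xp}
An instance $I$ of \LC, \PE\ or \CSP\ can be solved in time $2^{O(k^2)}|I|^{k+O(1)}$, where $k$ is the tree-cut width of the input graph (for \CSP, of the incidence graph). Unless the ETH fails, none of these problems can be solved in time $2^{o(k^2)}|I|^{O(k)}$, or in time $f(k)|I|^{o(k)}$ for a computable function $f$.
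\end{theorem}

\begin{table}[htb]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{@{}llll@{}}
\toprule
\emph{Problem} & \emph{In \cite{GKS}} & \emph{Upper bound} & \emph{Excluded by the ETH}\\
 & (decomposition given) & (no decomposition given) & \\
\midrule
\CVC & $2^{O(k^2\log k)}n^2$ & $2^{O(k^2)}n$ & $2^{o(k^2)}n^{O(1)}$\\
\CDS & $2^{O(k^2)}n^2$ & $2^{O(k^2)}n$ & $2^{o(k^2)}n^{O(1)}$\\
\IMB & $2^{O(k^4\log k)}n^2$ & $2^{O(k^2\log k)}n$ & $2^{o(k^2\log k)}n^{O(1)}$\\
The problems of Theorem~\ref{thm:xp} & W[1]-hard & $2^{O(k^2)}|I|^{k+O(1)}$ & $2^{o(k^2)}|I|^{O(k)}$, \ $f(k)|I|^{o(k)}$\\
\bottomrule
\end{tabular}}
\caption{Running times in terms of the tree-cut width $k$.}
\label{tab}
\end{table}

Theorem~\ref{thm:main} has no analog for treewidth unless FPT equals W[1]. For the capacitated problems this was shown by Dom et al.~\cite{Dom}, and Jacobsen et al.~\cite{Jacobsen} recently proved that \IMB\ is W[1]-hard even for treedepth. Lampis and Vasilakis~\cite{LV} gave tight bounds for \CVC\ under several other parameters, including the more restrictive cutwidth. Bodlaender, Cornelissen and van der Wegen~\cite{BCW} showed that \CDS\ is fixed-parameter tractable (FPT) for stable gonality. For tree-cut width itself we know of no earlier improvement of the bounds in~\cite{GKS}, apart from what follows by substituting a faster algorithm for integer programming, such as that of Reis and Rothvoss~\cite{RR}. Even a single-exponential integer programming algorithm would leave a factor $2^{O(k^4)}$ for \IMB, as well as the cost of finding the decomposition.

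The proofs have three main ingredients. In Section~\ref{sec:compact} we introduce \emph{compact} tree-cut decompositions. They may have width of order $k^2$, but they support dynamic programming as well as decompositions of width $k$ do, and they can be found in time $2^{O(k^2)}n$. In Section~\ref{sec:alg} we keep the scheme of~\cite{GKS}, which branches on the few children of a node that have complicated connections and treats the others by integer programming. We show that this integer program can be written as a generalized matching problem, and hence solved in polynomial time. Section~\ref{sec:lower} contains the lower bounds. The main one, for \IMB, encodes $\Theta(k^2\log k)$ bits in the relative order of long directed paths in a graph of tree-cut width $O(k)$.

\section{Preliminaries}

\subsection{Basic Notation}
Input graphs are simple and have $n$ vertices and $m$ edges; auxiliary multigraphs may have parallel edges. For $Y\subseteq V(G)$, we write $\delta(Y)$ for the set of edges with exactly one end in $Y$, and we say that these edges \emph{leave} $Y$. The set of their ends outside $Y$ is $N(Y)$, and $N[Y]=Y\cup N(Y)$. The line graph $L(H)$ of a loopless multigraph $H$ is the simple graph on $E(H)$ in which two edges are adjacent if they share an end. Intervals $[a,b]$ consist of integers. Running times refer to a RAM with words of logarithmic length, and we assume that no capacity exceeds $n$.

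\subsection{Parameterized Complexity}
We refer to~\cite{Book} for the basic notions. The ETH states that for some $\varepsilon>0$, \textsc{3-SAT} on $n$ variables cannot be solved in time $O(2^{\varepsilon n})$. We use the following standard consequences. The first combines the Sparsification Lemma~\cite{IPZ} with classical linear-size reductions (see \cite{GJS,Tovey} and \cite[Chapter~14]{Book}), and the second is due to Chen et al.~\cite{Chen}.

\begin{proposition}\label{prop:eth}
Assume the ETH.
\begin{enumerate}
\item There is no $2^{o(n)}$ algorithm for \textsc{Vertex Cover}, \textsc{Dominating Set} or \textsc{3-Coloring} on $n$-vertex graphs of maximum degree four. Nor is there one for \textsc{SAT} on $n$ variables when every clause has at most three literals and every variable has at most three occurrences.
\item For no computable $f$ is there an $f(k)n^{o(k)}$ algorithm for \textsc{Multi-Colored Clique}, the problem of finding a $k$-clique in a given $k$-partite graph.
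\end{enumerate}
\end{proposition}

\subsection{Integer Linear Programming}
The only integer programs we solve are the \emph{generalized matching problems} of Edmonds and Johnson.

\begin{theorem}[\cite{EJ}; see {\cite[Theorem~36.1]{Schrijver}}]\label{thm:ej}
Let $A$ be an integer matrix such that in each column the absolute values of the entries sum to at most $2$. Then, for integer vectors $b,c,l,u$, the program $\min\{c^{\top}x : Ax=b,\ l\le x\le u,\ x\text{ integral}\}$ can be solved in time polynomial in its binary encoding length.
\end{theorem}

Inequalities are allowed as well, since a slack variable occurs in only one row.

\subsection{Tree-Cut Width}
A \emph{tree-cut decomposition} $(T,\cX)$ of $G$ consists of a rooted tree $T$ and pairwise disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is $V(G)$. Let $Y_t$ be the union of the bags of $t$ and its descendants. The \emph{adhesion} of $t$ is $\adh(t)=|\delta(Y_t)|$.

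The \emph{torso} at $t$ is the multigraph obtained from $G$ as follows: for each component of $T-t$, identify all vertices in its bags to a single vertex and drop the edges among them. To \emph{suppress} a vertex of degree at most two is to delete it and, if it had two incident non-loop edges, to join their other ends by a new edge (possibly a loop). The \emph{torso-size} of $t$ is the number of vertices that remain in the torso after vertices outside $X_t$ of degree at most two have been suppressed exhaustively. In particular, it is at least $|X_t|$.

\begin{definition}[\cite{Wollan}]
The \emph{width} of $(T,\cX)$ is the largest adhesion or torso-size of any of its nodes. The \emph{tree-cut width} $\tcw(G)$ is the least width of a tree-cut decomposition of $G$.
\end{definition}

Passing to a subgraph does not increase the tree-cut width~\cite{Wollan}.

\subsection{Relations to Treewidth}
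A graph of tree-cut width $k$ has treewidth $\tw(G)\le 2k^2+3k$~\cite{GKS}, and hence $m=O(k^2n)$. We will also use the following algorithm.

\begin{theorem}[Korhonen~\cite{Korhonen}]\label{thm:kor}
Given an $n$-vertex graph $H$ and an integer $w$, one can in time $2^{O(w)}n$ either compute a tree decomposition of $H$ of width at most $2w+1$ or determine that $\tw(H)>w$.
\end{theorem}

\section{Compact Tree-Cut Decompositions}\label{sec:compact}

As in~\cite{GKS}, we divide the children of a node $t$ into two sets. The set $B_t$ consists of the children $b$ with $\adh(b)\le2$ and $N(Y_b)\subseteq X_t$, and $A_t$ consists of the others.

\begin{definition}
A tree-cut decomposition is \emph{$k$-compact} if every node $t$ satisfies
\begin{equation}\label{eq:compact}
|X_t|\le k\qquad\text{and}\qquad \adh(t)+\sum_{a\in A_t}\adh(a)\le 18k^2 .
\end{equation}
\end{definition}

Only the sum of the adhesions is restricted, so a single adhesion may be of order $k^2$. This freedom makes compact decompositions easy to find.

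\begin{theorem}\label{thm:compact}
Given $G$ and $k\ge1$, one can in time $2^{O(k^2)}(n+m)$ either compute a $k$-compact decomposition of $G$ with $O(n)$ nodes or correctly report that $\tcw(G)>k$.
\end{theorem}

The proof combines three known tools. These are the splitting into 3-edge-connected pieces, which has been used in the structure theory of tree-cut width (see, e.g.,~\cite{BDOP}), the forests of Nagamochi and Ibaraki~\cite{NI}, and the connection between line graphs and embeddings into trees (see~\cite{HW}). We may assume that $G$ is connected, since decompositions of the components can be attached to a common root with an empty bag.

Two vertices lie in the same \emph{class} if no set of at most two edges separates them. The classes can be computed in linear time~\cite{Tsin}. Let $\Gamma$ be the multigraph obtained by identifying each class to a node and deleting loops. A cut of at most two edges splits no class, so any two nodes of $\Gamma$ are separated by at most two edges. Hence every block of $\Gamma$ is a single edge or a cycle, possibly of length two.

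A \emph{lobe} of a class $C$ is the union $K$ of the classes in a component of $\Gamma-C$. The lobes of $C$ correspond to the blocks containing $C$, and they satisfy $N(K)\subseteq C$ and $|\delta(K)|\le2$. Let $G_C$ be obtained from $G[C]$ by adding a \emph{virtual edge} $uv$ for each lobe with two distinct neighbors $u,v$. Such a lobe $K$ contains the interior of a $u$--$v$ path that uses both edges of $\delta(K)$. Indeed, otherwise these edges would be bridges of $G$, and thus of $\Gamma$, although they lie on a cycle of $\Gamma$. The virtual edges of $G_C$ are therefore represented by edge-disjoint paths of $G$ that use no edge of $G[C]$.

For $i=1,\dots,k$, let $E_i$ be the edge set of a maximal forest in $G_C-(E_1\cup\dots\cup E_{i-1})$. The \emph{clusters} of $C$ are the vertex sets of the components of $G_C-(E_1\cup\dots\cup E_k)$. Let $H_C$ be the multigraph obtained from $G_C$ by contracting each cluster and deleting loops. Every edge of $H_C$ belongs to one of the $k$ forests.

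\begin{lemma}\label{lem:line}
If $\tcw(G)\le k$, then every cluster has at most $k$ vertices and $\tw(L(H_C))\le 2k^2-1$.
\end{lemma}

\begin{proof}
Let $(T,\cX)$ be a decomposition of $G$ of width at most $k$, and let $T'$ be the smallest subtree of $T$ containing all nodes whose bags meet $C$. An edge of $G_C$ \emph{crosses} an edge of $T'$ if its ends lie in bags on different sides of that edge. Since the virtual edges are represented by edge-disjoint paths, every edge of $T'$ is crossed by at most $k$ edges of $G_C$.

We claim that $T'$ has maximum degree at most $k$. Suppose that $t$ has degree $d\ge2$ in $T'$. Then $d$ components of $T-t$ have bags meeting $C$. By Menger's theorem, any two of the corresponding vertices $z_1,\dots,z_d$ of the torso at $t$ are joined by three edge-disjoint paths. This property survives the suppression of any other vertex, and it keeps the degree of each $z_i$ at least three. So no $z_i$ is ever suppressed, and $d\le k$.

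The ends of an edge outside $E_1\cup\dots\cup E_k$ are joined by a path in each forest, and hence by $k+1$ edge-disjoint paths of $G_C$. They must therefore lie in the same bag. Thus every cluster is contained in a bag and has at most $k$ vertices.

For $t\in V(T')$, let $L_t$ be the set of edges $e$ of $H_C$ such that $t$ lies on the path of $T'$ between the bags containing the ends of $e$. All edges incident with a cluster $Q\subseteq X_t$ belong to $L_t$, so the sets $L_t$ form a tree decomposition of $L(H_C)$. An edge in $L_t$ either crosses an edge of $T'$ at $t$, or has both ends in $X_t$. There are at most $k^2$ edges of the first kind. Each forest contains at most $k-1$ edges of the second kind. Hence $|L_t|\le2k^2$.
\end{proof}

\begin{lemma}\label{lem:binary}
In time $2^{O(k^2)}(|C|+|E(G_C)|)$ one can either correctly report that $\tcw(G)>k$, or verify that all clusters of $C$ have at most $k$ vertices and compute a rooted tree $S_C$ with the following properties. The leaves of $S_C$ are the clusters, every other node has two children, and for each node $s$ at most $4k^2$ edges of $G_C$ leave the union of the clusters in the subtree rooted at $s$.
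\end{lemma}

\begin{proof}
The forests, the clusters and $H_C$ are found by $k+1$ graph searches. We reject if a cluster has more than $k$ vertices or has degree more than $2k^2$ in $H_C$. This is correct by Lemma~\ref{lem:line}, because the edges at a cluster form a clique of $L(H_C)$. If there is only one cluster, we are done. Otherwise we build $L(H_C)$, whose maximum degree is at most $4k^2$, and apply Theorem~\ref{thm:kor} with $w=2k^2-1$. This either allows us to reject or gives a tree decomposition with bags of size at most $4k^2$, which we root arbitrarily.

For each cluster $Q$, some bag contains all edges at $Q$. To find one, take for each such edge the topmost node containing it, and choose the deepest of these nodes. Attach to that node a new leaf with the same bag, and identify this leaf with $Q$. Then duplicate nodes until each has at most two children.

An edge of $H_C$ with exactly one end in the subtree rooted at $s$ occurs both in a bag inside this subtree and in a bag outside it. It therefore lies in the bag of $s$, so there are at most $4k^2$ such edges. We obtain $S_C$ by deleting the subtrees without clusters and bypassing the nodes with only one child.
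\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The multigraphs $G_C$ have total size $O(n+m)$ and can be built in linear time from the blocks of $\Gamma$. We apply Lemma~\ref{lem:binary} to each of them. If none is rejected, we assemble the trees $S_C$ as follows.

Fix a class $C_0$. A lobe of a class $C$ is \emph{upper} if it contains $C_0$, and \emph{lower} otherwise. Let $D(C)$ be the union of $C$ and its lower lobes, so that $|\delta(D(C))|\le2$ and $D(C_0)=V(G)$. We recursively define a tree for each set $D(C)$ and for each lower lobe.

Let $K$ be a lower lobe of $C$, and let $C,C_1,\dots,C_p$ be its block in cyclic order, with $p=1$ if the block is an edge. Then $K$ is the disjoint union of $D(C_1),\dots,D(C_p)$. The tree for $K$ is a path $r_1\cdots r_p$ of nodes with empty bags, rooted at $r_1$, with the tree for $D(C_i)$ attached below $r_i$. At most two edges leave $Y_{r_i}=D(C_i)\cup\dots\cup D(C_p)$. Hence the sum in~\eqref{eq:compact} is at most $6$ at $r_i$.

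The tree for $D(C)$ is obtained from $S_C$. Each leaf receives its cluster as its bag, and the other bags are empty. For each lower lobe $K$ of $C$, we attach the tree for $K$ below one cluster that contains a neighbor of $K$.

Consider a node $s$ of $S_C$. Each lower lobe lies on the same side of the cut $\delta(Y_s)$ as one of its neighbors. It therefore contributes one edge to $\delta(Y_s)$ if it has a virtual edge leaving $Y_s\cap C$, and none otherwise. The upper lobe contributes at most two edges. Thus $\adh(s)\le4k^2+2$. At an inner node of $S_C$, the sum in~\eqref{eq:compact} is consequently at most $3(4k^2+2)\le18k^2$. At a cluster $Q$, a child belongs to $A_Q$ only if the virtual edge of its lobe leaves $Q$. There the sum is at most $(4k^2+2)+2\cdot4k^2\le18k^2$.

The tree for $D(C_0)$ is therefore a $k$-compact decomposition. It has fewer than two nodes per cluster and at most one further node per class, so it has at most $3n$ nodes.
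\end{proof}

\section{Algorithms}\label{sec:alg}

Throughout this section, let $k=\tcw(G)$. We run the algorithm of Theorem~\ref{thm:compact} with the values $1,2,\dots$ until it succeeds. In time $2^{O(k^2)}n$ this gives a $k$-compact decomposition $(T,\cX)$ with $O(n)$ nodes. All sets $\delta(Y_t)$ can be listed in time $O(k^2n)$ by following, for each edge of $G$, the path of $T$ between its ends.

For each problem we define a \emph{data table} $\cD_t$ and give an \emph{inductive step} which computes it from the tables of the children of $t$. A leaf is the special case without children. Since $\delta(Y_t)$ is empty at the root, the table of the root contains the answer. Let
\[
F_t=E(G[X_t])\cup\delta(Y_t)\cup\bigcup_{a\in A_t}\delta(Y_a).
\]
Then $|F_t|\le19k^2$. Moreover $|A_t|\le18k^2$, because every child in $A_t$ has positive adhesion. An edge with an end in $Y_t$ is of exactly one of three kinds: it belongs to $F_t$, it lies inside $Y_{t'}$ for a child $t'$, or it joins $X_t$ to $Y_b$ for some $b\in B_t$. Edges of the last kind are called \emph{links}.

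We will branch on the behavior of a solution on $F_t$. For all three tractable problems, what remains is to choose one bit for each link, in the following sense.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\RJ\\[2pt]
\emph{Instance}: A set $X$ of at most $k$ vertices, each with a nonempty interval $I_v$ and a penalty $\lambda_v\in\{2,\infty\}$, and $q$ items. Item $i$ has ends $u_i,v_i\in X$, possibly equal, and a function $f_i:\{0,1\}^2\to\mathbb N_0\cup\{\infty\}$ whose finite values differ by at most $4$.\\[2pt]
\emph{Task}: Over all choices of $x_i,y_i\in\{0,1\}$, compute the minimum of
\[
\sum_{i=1}^q f_i(x_i,y_i)+\sum_{v\in X}\lambda_v\cdot\dist(\ell_v,I_v),
\qquad\text{where }\ \ell_v=\sum_{i:\,u_i=v}x_i+\sum_{i:\,v_i=v}y_i .
\]
\end{minipage}}
\end{center}

Here $\dist(\ell,I)=\min_{z\in I}|\ell-z|$ and $\infty\cdot0=0$. We call $\ell_v$ the \emph{load} of $v$.

\begin{lemma}\label{lem:join}
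\RJ\ can be solved in time $k^{O(1)}(q+1)$.
\end{lemma}

\begin{proof}
We first make all numbers small. If some $f_i$ has no finite value, the answer is $\infty$. Otherwise we subtract from each $f_i$ its minimum, so that its values lie in $\{0,\dots,4,\infty\}$. All loads lie in $[0,2q]$. If $I_v$ meets this interval, we replace $I_v$ by the intersection. If not, we replace it by the nearest point of $[0,2q]$. This changes the objective by a known constant when $\lambda_v=2$, and the answer is $\infty$ when $\lambda_v=\infty$. Every finite value of the objective is now smaller than $M=4q(k+1)+1$. We may thus replace $\infty$ by $M$ everywhere and read an optimum of at least $M$ as $\infty$.

Sort the items by their \emph{type} $(u_i,v_i,f_i)$. There are at most $6^4k^2$ types. Consider a type $(u,v,f)$ with $s$ items, and write
\[
f(x,y)=\alpha+\beta x+\gamma y+\eta xy
\]
with integer coefficients. Suppose that $P$ of these items have $x_i=1$ and $P'$ of them have $y_i=1$. The number of items with $x_i=y_i=1$ can then be any integer between $\max(0,P+P'-s)$ and $\min(P,P')$. We introduce integer variables $P,P',R\in[0,s]$, the objective term $\alpha s+\beta P+\gamma P'+\eta R$, and the constraints
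\[
\begin{cases}
P+P'-R\le s & \text{if }\eta\ge0,\\
R-P\le0\ \text{ and }\ R-P'\le0 & \text{if }\eta<0.
\end{cases}
\]
For fixed $P$ and $P'$, an optimal choice of $R$ is $\max(0,P+P'-s)$ in the first case and $\min(P,P')$ in the second. In both cases the objective term equals the least total cost of the $s$ items.

For each $v\in X$ we introduce integer variables $z_v\in I_v$ and $e_v^+,e_v^-\in[0,2q]$, the objective term $\lambda_v(e_v^++e_v^-)$, and the equation
\[
\ell_v-z_v-e_v^++e_v^-=0 .
\]
Here $\ell_v$ stands for the sum of the variables $P$ of the types with first end $v$ and the variables $P'$ of the types with second end $v$. For a fixed load, the least value of this objective term is $\lambda_v\cdot\dist(\ell_v,I_v)$. Hence the program has the desired optimum.

Each variable $P$ or $P'$ occurs in one constraint of its type and in one vertex equation. Each $R$ occurs in at most two constraints, and every other variable occurs in one. All nonzero coefficients in the constraints are $\pm1$, so Theorem~\ref{thm:ej} applies. The encoding length is $k^{O(1)}\log(q+2)$, and any fixed polynomial in this quantity is at most $k^{O(1)}(q+1)$.
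\end{proof}

In all applications we take $X=X_t$. A child $b\in B_t$ with two links becomes an item with one bit per link, whose ends are the ends of the links in $X_t$. If $b$ has one link, both ends of the item are the end of that link in $X_t$, and we disable the second bit by setting $f_b(x,1)=\infty$. A child without links has a single table entry, which we add to the optimum.

\subsection{Capacitated Vertex Cover}
Given capacities $c:V(G)\to\mathbb N_0$, \CVC\ asks for a smallest set $S$ such that every edge can be assigned to one of its ends in $S$, with at most $c(v)$ edges assigned to each $v$.

\paragraph{Data Table.}
We direct each edge towards the end to which it is assigned. In an orientation, let $\cost(v)$ be $0$ if $v$ has indegree $0$, let it be $\infty$ if the indegree exceeds $c(v)$, and let it be $1$ otherwise. The optimum is the least total cost of an orientation. For an orientation $\sigma$ of $\delta(Y_t)$, let $\cD_t(\sigma)$ be the minimum of $\sum_{v\in Y_t}\cost(v)$ over all extensions of $\sigma$ to $E(G[Y_t])$.

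The next lemma and its counterparts for the other two problems are variants of the bounds on table entries in~\cite{GKS}.

\begin{lemma}\label{lem:cvcgap}
Any two finite values of $\cD_t$ differ by at most $\adh(t)$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ direct all of $\delta(Y_t)$ away from $Y_t$, and suppose that $\cD_t(\sigma)<\infty$. Clearly $\cD_t(\sigma_0)\le\cD_t(\sigma)$. Let $E_\sigma$ consist of $E(G[Y_t])$ and the edges that $\sigma$ directs into $Y_t$. Form the bipartite incidence graph between $E_\sigma$ and $c(v)$ copies of each $v\in Y_t$. It has a matching that covers $E_\sigma$. An optimal extension of $\sigma_0$ gives a matching that misses at most $\adh(t)$ elements of $E_\sigma$. So at most $\adh(t)$ augmentations extend it to cover $E_\sigma$, and each augmentation covers only one new vertex copy. Hence $\cD_t(\sigma)\le\cD_t(\sigma_0)+\adh(t)$.
\end{proof}

\paragraph{Inductive Step.}
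The table of $t$ is computed with one call to \RJ\ per branch.

\begin{theorem}\label{thm:cvc}
\CVC\ can be solved in time $2^{O(k^2)}n$.
\end{theorem}

\begin{proof}
Call a set $S\subseteq X_t$ \emph{sufficient} for an orientation if the vertices of $S$ have finite cost and those of $X_t\setminus S$ have cost $0$. The total cost of $X_t$ is the least size of a sufficient set, or $\infty$ if there is none.

We branch over all orientations $\rho$ of $F_t$ and all sets $S\subseteq X_t$. Put $c'(v)=c(v)$ for $v\in S$ and $c'(v)=0$ for $v\in X_t\setminus S$. Let $d^-_\rho(v)$ be the indegree of $v$ in $\rho$. We set $I_v=[0,c'(v)-d_\rho^-(v)]$ and $\lambda_v=\infty$, and we discard the branch if some $I_v$ is empty. The bit of a link is $1$ if the link points to its end in $X_t$, and $f_b$ is the table $\cD_b$ expressed in these bits. By Lemma~\ref{lem:cvcgap}, this is an instance of \RJ. Let $\mu(\rho,S)$ be its optimum.

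The set $S$ is sufficient exactly when all loads lie in their intervals. Once $F_t$ and the links are oriented, the edges inside different children can be oriented independently. Therefore $\cD_t(\sigma)$ is the minimum of
\begin{equation}\label{eq:rec}
|S|+\sum_{a\in A_t}\cD_a\bigl(\rho|_{\delta(Y_a)}\bigr)+\mu(\rho,S)
\end{equation}
over the remaining branches in which $\rho$ extends $\sigma$.

There are $2^{O(k^2)}$ branches, so by Lemma~\ref{lem:join} the node $t$ takes time $2^{O(k^2)}(|B_t|+1)$. The theorem follows since $\sum_t(|B_t|+1)=O(n)$.
\end{proof}

\subsection{Imbalance}
In a linear order $R$ of $V(G)$, the imbalance $\imb_R(v)$ is the absolute difference between the number of neighbors of $v$ that precede $v$ and the number that follow it. \IMB\ asks for the minimum of $\sum_v\imb_R(v)$.

\paragraph{Data Table.}
Let $W_t$ be the set of all ends of edges in $\delta(Y_t)$, both inside and outside $Y_t$. For a linear order $\pi$ of $W_t$, let $\cD_t(\pi)$ be the minimum of $\sum_{v\in Y_t}\imb_R(v)$ over all linear orders $R$ of $N[Y_t]$ that extend $\pi$.

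\begin{lemma}\label{lem:imbgap}
If $\adh(t)\le2$, then any two values of $\cD_t$ differ by at most $4$.
\end{lemma}

\begin{proof}
Let $R$ attain $\cD_t(\pi)$, and let $\pi'$ be another order of $W_t$. Reversing $R$ changes no imbalance, and $|W_t\cap Y_t|\le2$. After reversing $R$ if necessary, it therefore agrees with $\pi'$ on $W_t\cap Y_t$. Now remove the vertices of $N(Y_t)$ and reinsert them so that the order extends $\pi'$. Only edges of $\delta(Y_t)$ can change direction, and each of them changes the imbalance of its end in $Y_t$ by at most $2$. Hence $\cD_t(\pi')\le\cD_t(\pi)+4$.
\end{proof}

\paragraph{Inductive Step.}
This time we branch on a linear order instead of an orientation.

\begin{theorem}\label{thm:imb}
\IMB\ can be solved in time $2^{O(k^2\log k)}n$.
\end{theorem}

\begin{proof}
Let $Z=X_t\cup W_t\cup\bigcup_{a\in A_t}W_a$, so that $|Z|\le37k^2$. We branch over all linear orders $\rho$ of $Z$.

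If $t'$ is a child of $t$, then every vertex of $Y_{t'}\cap Z$ lies in $W_{t'}$ when $t'\in A_t$, and there is no such vertex when $t'\in B_t$. Thus
\[
N[Y_a]\cap Z=W_a\quad(a\in A_t),\qquad N[Y_b]\cap Z=N(Y_b)\quad(b\in B_t).
\]
In particular, the sets $N[Y_{t'}]\setminus Z\subseteq Y_{t'}$ are pairwise disjoint, and their union is $N[Y_t]\setminus Z$. Suppose that for each child $t'$ we are given an order of $N[Y_{t'}]$ which agrees with $\rho$ on $N[Y_{t'}]\cap Z$. Then all these orders and $\rho$ have a common extension to $N[Y_t]$, obtained by inserting the sets $N[Y_{t'}]\setminus Z$ into $\rho$ one after another. So, for fixed $\rho$, the children interact only through the imbalances of the vertices of $X_t$.

The bit of a link is $1$ if its end in $X_t$ precedes its other end. For $b\in B_t$, let $f_b(x,y)$ be the minimum of $\cD_b(\pi)$ over the orders $\pi$ of $W_b$ that agree with $\rho$ on $N(Y_b)$ and give the bits $x,y$. If there is no such order, the value is $\infty$. By Lemma~\ref{lem:imbgap}, the finite values of $f_b$ differ by at most $4$.

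Each neighbor of a vertex $v\in X_t$ either lies in $Z$ or is joined to $v$ by a link, but not both. Let $r_v$ be the number of neighbors of $v$ in $Z$ that follow $v$ in $\rho$, and let $\Delta_v=\deg(v)-2r_v$. If $v$ has load $\ell_v$, then its imbalance is
\[
|2\ell_v-\Delta_v|=(\deg(v)\bmod 2)+2\,\dist(\ell_v,I_v),\qquad\text{where }I_v=\bigl[\lfloor\Delta_v/2\rfloor,\lceil\Delta_v/2\rceil\bigr].
\]
Let $\mu(\rho)$ be the optimum of \RJ\ with these items and intervals and with all $\lambda_v=2$. Then $\cD_t(\pi)$ is the minimum of
\[
\sum_{v\in X_t}(\deg(v)\bmod2)+\sum_{a\in A_t}\cD_a(\rho|_{W_a})+\mu(\rho)
\]
over all $\rho$ that extend $\pi$. By Lemma~\ref{lem:join}, the node $t$ takes time $(37k^2)!\,k^{O(1)}(|B_t|+1)$. Summing over all nodes gives the claimed bound.
\end{proof}

\subsection{Capacitated Dominating Set}
Given capacities $c$, \CDS\ asks for a smallest set $S$ such that every vertex outside $S$ can be assigned to a neighbor in $S$, with at most $c(v)$ vertices assigned to each $v$.

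\paragraph{Data Table.}
In a \emph{partial orientation}, each edge is either unused or directed. An arc is meant to point from a dominating vertex to a dominated one. Let $\cost(v)$ be $\infty$ if the outdegree of $v$ exceeds $c(v)$, let it be $0$ if $v$ has outdegree $0$ and positive indegree, and let it be $1$ otherwise. If all costs are finite, then the vertices of cost $1$ form a capacitated dominating set. Conversely, a capacitated dominating set $S$ gives a partial orientation of total cost $|S|$. For a partial orientation $\sigma$ of $\delta(Y_t)$, let $\cD_t(\sigma)$ be the minimum of $\sum_{v\in Y_t}\cost(v)$ over all extensions of $\sigma$ to $E(G[Y_t])$.

\begin{lemma}\label{lem:cdsgap}
Any two finite values of $\cD_t$ differ by at most $2\adh(t)$.
\end{lemma}

\begin{proof}
Let $\cD_t(\sigma)$ and $\cD_t(\sigma')$ be finite. Take an optimal extension of $\sigma$ and replace $\sigma$ by $\sigma'$. While some vertex of $Y_t$ exceeds its capacity, declare one of its outgoing arcs inside $Y_t$ unused. Such an arc exists because $\sigma'$ alone respects the capacities in $Y_t$. At most $\adh(t)$ arcs are removed, and their tails are incident with $\delta(Y_t)$. All costs in $Y_t$ are now $0$ or $1$. They can have changed only at vertices incident with $\delta(Y_t)$ and at heads of removed arcs. Hence $\cD_t(\sigma')\le\cD_t(\sigma)+2\adh(t)$.
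\end{proof}

\paragraph{Inductive Step.}
A link now has three states, but one bit describes its effect on the bag once the set $S$ is fixed.

\begin{theorem}\label{thm:cds}
\CDS\ can be solved in time $2^{O(k^2)}n$.
\end{theorem}

\begin{proof}
We branch over all partial orientations $\rho$ of $F_t$ and all $S\subseteq X_t$. Let $d^+_\rho$ and $d^-_\rho$ denote outdegrees and indegrees in $\rho$. For $v\in X_t$ we set $\lambda_v=\infty$ and proceed as follows.
\begin{itemize}
\item If $v\in S$, then the bit of a link at $v$ is $1$ exactly when the link is directed away from $v$. We set $I_v=[0,c(v)-d_\rho^+(v)]$ and discard the branch if this interval is empty.
\item If $v\notin S$, then no link may be directed away from $v$, and the bit of a link at $v$ is $1$ exactly when the link is directed towards $v$. We set $I_v=[1-d_\rho^-(v),n]$ and discard the branch if $d_\rho^+(v)>0$.
\end{itemize}
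For $b\in B_t$, let $f_b(x,y)$ be the minimum of $\cD_b$ over the permitted partial orientations of $\delta(Y_b)$ with bits $x,y$. By Lemma~\ref{lem:cdsgap} we obtain an instance of \RJ. The conditions above say exactly that the vertices of $S$ have finite cost and those of $X_t\setminus S$ have cost $0$. As in the proof of Theorem~\ref{thm:cvc}, the table $\cD_t$ is therefore given by~\eqref{eq:rec}. There are at most $3^{19k^2}2^k$ branches, which gives the running time.
\end{proof}

\subsection{Coloring and Constraint Satisfaction}
\LC\ asks for a proper coloring in which each vertex receives a color from its own list. \PE\ is the special case in which every list contains either one color or all colors. In \CSP, each constraint consists of a sequence of distinct Boolean variables and an explicit list of permitted tuples. The \emph{incidence graph} joins each constraint to its variables. For coloring we use the rank-based method of~\cite{BCKN}, with the factorization that Jansen and Nederlof~\cite{JN} used for cutwidth.

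\begin{theorem}\label{thm:xpalg}
\LC, \PE\ and \CSP\ can be solved in time $2^{O(k^2)}|I|^{k+O(1)}$.
\end{theorem}

\begin{proof}
For \CSP, we label the edges of the incidence graph by bits. A variable accepts the constant labelings of its edges, and a constraint accepts its tuples. Let $\cD_t$ be the set of labelings of $\delta(Y_t)$ that have an extension accepted by all of $Y_t$. To compute it, branch over a labeling of $F_t$ and an accepted labeling at each vertex of $X_t$. There are $2^{O(k^2)}|I|^k$ branches. A consistent branch labels $\delta(Y_{t'})$ for every child $t'$, and it remains to look these labelings up.

For \LC, let the colors be positive integers of value at most $|I|$. The \emph{trace} of a proper list coloring of $G[Y_t]$ is the vector $x\in\mathbb Z^{\delta(Y_t)}$ in which $x_e$ is the color of the end of $e$ in $Y_t$. It \emph{avoids} a vector $y$ if $x_e\ne y_e$ for all $e$. We compute a set $\cD_t$ of at most $2^{\adh(t)}$ traces that is \emph{representative}: every vector avoided by some trace is avoided by a member of $\cD_t$. The instance is then solvable if and only if the table of the root is nonempty.

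Branch over a list coloring of $X_t$ and a member of $\cD_a$ for each $a\in A_t$. By~\eqref{eq:compact} there are at most $2^{18k^2}|I|^k$ branches. Keep a branch if no edge of $F_t$ inside $Y_t$ is monochromatic and, for each $b\in B_t$, some member of $\cD_b$ avoids the colors at the ends of its links in $X_t$. Each branch that is kept yields a trace for $t$.

These traces are representative. To see this, take a coloring of $G[Y_t]$ whose trace avoids $y$, and recolor the sets $Y_{t'}$ of the children one at a time. For $t'$, use a coloring whose trace lies in $\cD_{t'}$ and avoids the current colors at the outer ends of $\delta(Y_{t'})$, with $y_e$ taken as the outer color of $e\in\delta(Y_t)$. The final coloring is proper, its trace avoids $y$, and it corresponds to a branch that was kept.

It remains to shrink the set of traces. For fixed $y$, the product $\prod_e(x_e-y_e)$ is a linear function of the vector $\hat x=(\prod_{e\in J}x_e)_{J\subseteq\delta(Y_t)}$, and it is nonzero exactly when $x$ avoids $y$. It therefore suffices to keep traces whose vectors $\hat x$ form a basis of the span of all those found. There are at most $2^{\adh(t)}$ of them, and Gaussian elimination over $\mathbb Q$ selects them in time $2^{O(k^2)}|I|^{O(1)}$ per branch.
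\end{proof}

\section{Lower Bounds}\label{sec:lower}

Each reduction in this section produces a decomposition together with the instance. The bounds therefore hold whether or not a decomposition is part of the input.

\subsection{Capacitated Problems}
The quadratic exponent has an elementary cause. Kim et al.~\cite{KOPST} used a star-shaped decomposition to show that treewidth can be quadratic in tree-cut width. The same shape works for every graph of bounded degree.

\begin{observation}\label{obs:sqrt}
For an $n$-vertex graph of maximum degree at most four, a tree-cut decomposition of width at most $4\lceil\sqrt n\,\rceil$ can be computed in linear time.
\end{observation}

\begin{proof}
Take a star with an empty central bag, and distribute the vertices over $\lceil\sqrt n\,\rceil$ leaves with at most $\lceil\sqrt n\,\rceil$ vertices each. Every adhesion is at most $4\lceil\sqrt n\,\rceil$, and every torso has at most $\lceil\sqrt n\,\rceil+1$ vertices.
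\end{proof}

\begin{theorem}\label{thm:quad}
Unless the ETH fails, none of \CVC, \CDS, \LC, \PE\ and \CSP\ can be solved in time $2^{o(k^2)}|I|^{O(k)}$, even if the input graph (or incidence graph) has maximum degree four.
\end{theorem}

\begin{proof}
Each of these problems contains one of the problems in Proposition~\ref{prop:eth}(1) as a special case; for the capacitated ones, set $c(v)=\deg(v)$. On these instances $k=O(\sqrt n)$ by Observation~\ref{obs:sqrt}, so the stated running time would be $2^{o(n)}$.
\end{proof}

\subsection{Imbalance}
For \IMB\ we need an additional logarithmic factor in the exponent. Call a linear order \emph{perfectly balanced} if every vertex has imbalance at most one. By parity, such an order exists if and only if the minimum imbalance equals the number of vertices of odd degree.

\begin{theorem}\label{thm:imblb}
Unless the ETH fails, no algorithm decides in time $2^{o(k^2\log k)}n^{O(1)}$ whether a graph of maximum degree four, given with a tree-cut decomposition of width $k$, has a perfectly balanced order.
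\end{theorem}

The degree bound cannot be lowered, since \IMB\ is polynomial for maximum degree three~\cite{Biedl}. NP-hardness for maximum degree four is due to K\'ara, Kratochv\'il and Wood~\cite{KKW}, who also use triangle gadgets. Lower bounds of the form $2^{\Omega(w\log w)}$ go back to~\cite{LMS}, and constraints on permutations were used for such bounds in~\cite{KG,Bonamy}. Here we must in addition split the constraints into $O(k)$ groups, each of which mentions only $O(k)$ of the roughly $k^2$ elements being ordered.

An \emph{ordering formula} has a set of \emph{elements} and a list of \emph{clauses}. A clause is a disjunction of one to four \emph{literals} $u<v$, where $u$ and $v$ are distinct elements. The formula is \emph{satisfiable} if some linear order of the elements satisfies every clause. It is \emph{$h$-grouped} if its clauses are divided into at most $h$ groups, each of which mentions at most $h$ elements.

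\begin{lemma}\label{lem:formula}
Given a graph $J$ with $\nu$ vertices and maximum degree four, one can construct in polynomial time an $h$-grouped ordering formula with $h=O(\sqrt{\nu/\log\nu})$ that is satisfiable if and only if $J$ is $3$-colorable.
\end{lemma}

\begin{proof}
Let $g=\lceil\sqrt{\nu/\log\nu}\,\rceil$ and $s=\lfloor\log_9g\rfloor$. We may assume that $\nu$ is large, so that $s\ge1$ and $s=\Theta(\log\nu)$. Partition $V(J)$ into sets $V_1,\dots,V_g$ of size at most $\lceil\nu/g\rceil=O(gs)$.

For each pair $i\le j$, split the edges with one end in $V_i$ and the other in $V_j$ into \emph{bundles} of $s$ edges and at most one smaller bundle. These bundles \emph{belong} to $i$ and to $j$. At most $4|V_i|/s+g=O(g)$ bundles belong to $i$. A bundle $x$ forms a graph on at most $2s$ vertices, so it has $\kappa_x\le9^s\le g$ proper $3$-colorings. We number them $1,\dots,\kappa_x$.

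The elements of the formula are the bundles and $g+1$ markers $r_0,\dots,r_g$. Group $i$ consists of the following clauses:
\begin{enumerate}
\item $r_{a-1}<r_a$, for $a=1,\dots,g$;
\item $r_0<x$ and $x<r_{\kappa_x}$, for each bundle $x$ that belongs to $i$;
\item $(x<r_{a-1})\vee(r_a<x)\vee(y<r_{b-1})\vee(r_b<y)$, whenever $x$ and $y$ are distinct bundles that belong to $i$ and coloring $a$ of $x$ disagrees with coloring $b$ of $y$ on a common vertex.
\end{enumerate}
There are $g$ groups, and each mentions $O(g)$ elements.

An order satisfying the clauses of the first two kinds places each bundle $x$ between $r_{a-1}$ and $r_a$ for a unique $a\in[1,\kappa_x]$. It thereby selects a proper coloring of each bundle, and every selection arises in this way. Two bundles with a common vertex in $V_i$ both belong to $i$. Hence the clauses of the third kind hold exactly when the selected colorings agree on all common vertices. Since every edge lies in a bundle, such a selection exists if and only if $J$ is $3$-colorable.
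\end{proof}

A \emph{network} is a simple graph of maximum degree three in which some vertices of degree three are designated as \emph{junctions}. One edge at each junction is its \emph{stem}, and the other two are its \emph{arms}. An orientation of a network is \emph{valid} if
\begin{itemize}
\item it is acyclic,
\item no vertex of degree at least two is a source or a sink, and
\item at each junction, the two arms either both enter or both leave.
\end{itemize}
At a junction, the stem then leaves if the arms enter, and vice versa. So the direction of any one edge at a junction determines the directions of the other two.

\begin{lemma}\label{lem:triangle}
Let $G$ be obtained from a network by replacing each junction with a triangle $abc$, where the arms are attached to $a$ and the stem to $c$. Then $G$ is simple and has maximum degree at most four. It has a perfectly balanced order if and only if the network has a valid orientation.
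\end{lemma}

\begin{proof}
The first statement is clear. A perfectly balanced order exists if and only if $G$ has an acyclic orientation in which indegree and outdegree differ by at most one at every vertex. At the vertices that were not replaced, this degree condition is the second condition of validity.

Consider one of the triangles in such an orientation. Since $b$ has degree two, we have $a\to b\to c$ or $c\to b\to a$. In the first case acyclicity forces $a\to c$. Then both arms enter $a$, which has degree four, and the stem leaves $c$, which has degree three. The second case is the reverse. Conversely, both patterns satisfy the degree condition, so they correspond to the two permitted states of the junction.

In either pattern the triangle is acyclic, and each edge entering it can be continued by a directed path to each edge leaving it. Hence the orientation of $G$ is acyclic if and only if the orientation of the network is.
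\end{proof}

We now turn an $h$-grouped formula $\varphi$ into a network. Discard the elements that occur in no clause, and list the clauses group by group. Different occurrences of a literal are treated as different literals, and literals are listed in the order of their clauses. The network has four kinds of parts.

\begin{description}
\item[The spine] is a path whose two ends have degree one. For each clause $C$ in turn, it passes through a junction $s_u$ for every element $u$ first mentioned in $C$, and then through a junction $s_C$. The stem of each of these junctions is the preceding edge of the spine.

\item[The track $P_u$] of an element $u$ is a path that starts at $s_u$. It first passes through a junction $\jin_\ell$ for each literal $\ell$ of the form $w<u$, in the listed order. It then passes through a junction $\jout_\ell$ for each literal $\ell$ of the form $u<w$, in the listed order, and it ends at a vertex of degree one. The stem of $\jin_\ell$ is the following edge of the track, and the stem of $\jout_\ell$ is the preceding one.

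\item[The switch] of a literal $\ell=(u<v)$ is a path $\jout_\ell\,p_\ell\,j_\ell\,q_\ell\,\jin_\ell$ from $P_u$ to $P_v$, together with pendant neighbors $p'_\ell$ of $p_\ell$ and $q'_\ell$ of $q_\ell$. The vertex $j_\ell$ is a junction with stem $j_\ell q_\ell$.

\item[The selector] of a clause $C=\ell_1\vee\dots\vee\ell_r$ is a path $c_1\cdots c_r$ on new vertices, together with the edges $s_Cc_1$ and $c_ij_{\ell_i}$ for $i=1,\dots,r$.
\end{description}
The vertices $p_\ell$, $q_\ell$ and $c_i$ are not junctions.

\begin{lemma}\label{lem:network}
The network has a valid orientation if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Consider a valid orientation. Its reverse is valid too, so we may assume that the first edge of the spine points forward. Propagating through the junctions, we find that the whole spine and all tracks point forward, and that
\begin{equation}\label{eq:forced}
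s_C\to c_1,\qquad \jout_\ell\to p_\ell,\qquad q_\ell\to\jin_\ell
\end{equation}
for every clause $C$ and every literal $\ell$.

Call a literal $\ell_i$ of a clause \emph{active} if $c_i\to j_{\ell_i}$. Every clause has an active literal. Otherwise, as no $c_i$ is a sink, we would have $s_C\to c_1\to\dots\to c_r$, and then $c_r$ would be a sink. If $\ell$ is active, then the junction $j_\ell$ forces $p_\ell\to j_\ell\to q_\ell$, so there is a directed path from $\jout_\ell$ to $\jin_\ell$. On each track, all junctions $\jin_\ell$ precede all junctions $\jout_{\ell'}$. A cyclic sequence $u_1<u_2,\ u_2<u_3,\ \dots,\ u_d<u_1$ of active literals would therefore give a closed directed walk. Hence there is no such sequence. Some linear order then satisfies all active literals, and this order satisfies $\varphi$.

Conversely, fix an order satisfying $\varphi$, and declare exactly one true literal of each clause active. Direct the spine and the tracks forward, and orient the edges in~\eqref{eq:forced} as shown there. For every literal $\ell$, let $p_\ell\to p'_\ell$ and $q'_\ell\to q_\ell$. In a clause with active literal $\ell=\ell_i$, direct all edges of the path $c_1\cdots c_r$ towards $c_i$, and let
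\[
c_i\to j_\ell,\qquad p_\ell\to j_\ell,\qquad j_\ell\to q_\ell .
\]
At the junction of each inactive literal, use the opposite directions on all three edges.

The condition on junctions holds by construction. Each $p_\ell$ is entered from $\jout_\ell$ and left towards $p'_\ell$, and each $q_\ell$ is entered from $q'_\ell$ and left towards $\jin_\ell$. The selector vertex of an active literal is entered from the side of $s_C$ and left towards its junction. Every other selector vertex is entered from its junction and left along the selector. So no vertex of degree at least two is a source or a sink.

It remains to exclude directed cycles. A directed cycle contains no vertex of degree one. It avoids the spine, which no arc enters from outside. For an inactive literal $\ell$, the only arc into $q_\ell$ comes from $q'_\ell$, the only arc into $j_\ell$ comes from $q_\ell$, and the only arc out of $p_\ell$ goes to $p'_\ell$. Thus the cycle avoids these three vertices. A selector path is entered only from the spine and from junctions of inactive literals, so the cycle avoids the selectors as well. What is left consists of the tracks and the switches of active literals. Each such switch leads from a track $P_u$ to a track $P_v$ with $u<v$ in the fixed order. Hence there is no directed cycle.
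\end{proof}

\begin{lemma}\label{lem:width}
Let $G$ be the graph obtained from this network by Lemma~\ref{lem:triangle}. A tree-cut decomposition of $G$ of width $O(h)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We assign the vertices of the network to bags, and we put each triangle into the bag of its junction. There is one bag for each clause $C$. It contains $s_C$, the selector path of $C$, and the seven vertices $\jout_\ell,p_\ell,p'_\ell,j_\ell,q_\ell,q'_\ell,\jin_\ell$ for each literal $\ell$ of $C$. It also contains both ends of $P_u$ for each element $u$ first mentioned in $C$. The two ends of the spine go to the first and the last clause, respectively. All bags have constant size.

The tree has a root with an empty bag. For each group, we attach to the root a path formed by the clauses of that group in the listed order. The torso at the root has at most $h$ vertices, and every other torso has constant size.

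For a node $t$ other than the root, $Y_t$ is the union of the bags of consecutive clauses of one group. Only edges of the spine and of the tracks can leave $Y_t$. The spine meets $Y_t$ in one subpath. A track $P_u$ meets $Y_t$ only if the group mentions $u$. In that case the intersection is covered by four subpaths inside $Y_t$, some possibly empty: the first vertex, a run of junctions $\jin_\ell$, a run of junctions $\jout_\ell$, and the last vertex. Hence $\adh(t)\le8h+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imblb}]
Let $J$ be a graph with $\nu$ vertices and maximum degree four. Lemmas~\ref{lem:formula}--\ref{lem:width} produce in polynomial time a graph $G$ of maximum degree four that has a perfectly balanced order if and only if $J$ is $3$-colorable. They also produce a decomposition of $G$ of width $k=O(\sqrt{\nu/\log\nu})$. Since $k^2\log k=O(\nu)$, the supposed algorithm would decide $3$-colorability in time $2^{o(\nu)}$. This contradicts Proposition~\ref{prop:eth}(1).
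\end{proof}

Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:cvc}, \ref{thm:imb}, \ref{thm:cds}, \ref{thm:quad} and~\ref{thm:imblb}.

\subsection{Coloring and Constraint Satisfaction}

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
By Theorems~\ref{thm:xpalg} and~\ref{thm:quad}, only the running time $f(k)|I|^{o(k)}$ remains to be excluded. By Proposition~\ref{prop:eth}(2), it suffices to give polynomial-time reductions from \textsc{Multi-Colored Clique} with nonempty parts $V_1,\dots,V_k$ to instances of width $O(k)$. For \LC\ and \PE, the reductions of Fellows et al.~\cite{Fellows} have this property, as shown in~\cite{GKS}. The reduction to \CSP\ in~\cite{GKS} comes with a decomposition of width $k+\binom k2$, so we give a different one, modeled on the reduction to \LC.

For each non-adjacent pair $a,b$ from different parts, introduce variables $x_{ab}$ and $x_{ba}$, and a constraint that forbids both to be $1$. For each $i$, introduce a constraint $C_i$ on all variables $x_{ab}$ with $a\in V_i$, provided there are any. It has one tuple for each $a^*\in V_i$, in which $x_{ab}=1$ if and only if $a=a^*$. A choice of tuples selects a vertex from each part, and it satisfies the remaining constraints exactly when the selected vertices form a clique.

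Take a star whose central bag contains the constraints $C_i$. For each non-adjacent pair, add a leaf that contains its two variables and their binary constraint. Every leaf has adhesion two and is suppressed in the central torso, so the width is at most $\max(k,3)$.
\end{proof}

\section{Concluding Notes}
Under the ETH, the order of the exponent is now known for each of the six problems studied in~\cite{GKS}. For the three tractable ones it is attained in linear time and without a supplied decomposition. The unbounded number of pieces attached to a bag by at most two edges costs only a polynomial factor in $k$, because these pieces form a matching problem. The exponential cost comes from the $O(k^2)$ remaining edges at a node, and it is already incurred on graphs of maximum degree four.

We leave two questions open. Compact decompositions let us avoid approximating tree-cut width, and we do not know whether a constant-factor approximation can itself be computed in time $2^{O(k^2)}n$. Also, our reductions do not produce planar graphs, and it would be interesting to determine the optimal exponents in the planar case.

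\end{document}
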